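\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tp}{\tau_{\partial}}
\newcommand{\ltf}{\lim_{t\to\infty}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\indic}{\boldsymbol{1}}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\epsilon}

\begin{document}
\title[Mortality plateaus without reversibility]
{Mortality plateaus and ratio limits for killed Markov processes without reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a Markov process whose transition probabilities are continuous in time, in total variation and uniformly in the starting point. Uniformly elliptic diffusions with bounded coefficients, in any dimension, are examples. We show that, for arbitrary killing and an arbitrary initial distribution, the mortality rate converges if and only if the cumulative hazard is asymptotically linear. If the cumulative hazard merely grows at most linearly, the law of the survivors is still nearly stationary outside a set of ages of logarithmic size. Behind this is a strong ratio limit theorem for every eventually norm-continuous positive semigroup on a Banach lattice, which needs no symmetry, recurrence or spectral gap. We deduce the ratio limit in time for nonsymmetric heat kernels that are uniformly elliptic or have bounded non-gradient drift. We also extend the convergence--escape dichotomy of Steinsaltz and Evans, with the criterion of Kolb and Steinsaltz, to nonreversible diffusions in all dimensions. An example with unbounded circulation shows that these conclusions fail for general diffusions, even when the positive eigenfunctions are unique.
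\end{abstract}

\maketitle

\section{Motivation}\label{sec:intro}

In large cohorts of people and of laboratory insects, death rates have been observed to climb steeply through adult life and then to level off. Many Markov models of aging reproduce these ``mortality plateaus''. D.~Steinsaltz and S.~N.~Evans \cite{SE07} asked whether this comes from the details of those models or from a general law, and they traced the plateau to the convergence of the survivors to a quasistationary distribution. Building on work of P.~Mandl \cite{Man61} and of P.~Collet, S.~Mart\'inez and J.~San Mart\'in \cite{CMSM95}, they proved for diffusions on a half-line that the conditioned process either converges or escapes to infinity, provided that the killing rate at infinity differs from the principal eigenvalue. M.~Kolb and D.~Steinsaltz \cite{KS12} then determined which alternative occurs.

These proofs use the spectral theorem, which is available because one-dimensional diffusions are reversible. A model with two or more state variables is usually not reversible. The general tools for that case are Lyapunov criteria, such as those of N.~Champagnat and D.~Villemonais \cite{CV23}. They produce a spectral gap, and so they do not apply even to Brownian motion with constant drift toward an absorbing point.

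The first obstacle is the ratio limit in time,
\begin{equation}\label{E:srlp}
\ltf \frac{p_{t+s}(x,y)}{p_t(x,y)}=e^{-\gl_0 s},
\end{equation}
where $p_t$ is the transition density and $\gl_0$ is its exponential rate of decay. For symmetric kernels this follows from log-convexity, as E.~B.~Davies \cite{Dav97} showed. The ratio limit theorems of M.~Lin \cite{Lin72} and E.~Nummelin \cite{Num79} on general state spaces take a limit of this kind as a hypothesis. For nonsymmetric diffusions, Y.~Pinchover \cite[Lemmas 2.1 and 5.1]{Pin06} proved that $e^{-\gl_0s}$ lies between the lower and upper limits, and that a uniform Harnack inequality gives one half of \eqref{E:srlp}. He asked \cite[Remark 1.2]{Pin06} whether $p_t(x,y)/p_t(o,o)$ converges when the generator and its adjoint each have a unique positive eigenfunction at $\gl_0$. Mortality poses a further difficulty: it depends on all of the surviving mass, which may be running off to infinity, or arriving from there.

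We prove here that, under a weak continuity condition, \emph{the existence of an exponential rate already forces the ratio limit}. This holds for any positive observable of a positive semigroup. In particular, a plateau appears exactly when the cumulative hazard is asymptotically linear, whether or not there is any quasistationary distribution. Exponential rates can often be obtained by subadditivity or large deviations, so the result has concrete consequences. Among them are \eqref{E:srlp} and a positive answer to Pinchover's question for two large classes of nonsymmetric operators, the dichotomy of \cite{SE07,KS12} without reversibility, and plateaus for diffusions in random environments. We also show that the answer to Pinchover's question is negative in general.

The reason for the plateau is that the state of a survivor is a poor clock. A life of length $t$ contains on the order of $t$ stretches whose durations could be altered slightly without changing their outcomes. The age is thereby blurred by a binomial variable of size $\sqrt t$, and conditioning on an event of exponentially small probability cannot remove the blur.

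Several ingredients of this argument are old. For countable chains with holding probabilities bounded below, the binomial mechanism is due to J.~F.~C.~Kingman and S.~Orey \cite{KO64}, and was developed by P.~Gerl \cite{Ger78} and H.~Kesten \cite{Kes95}. Splitting off the common part of two powers of an operator comes from the zero--two law of D.~Ornstein and L.~Sucheston \cite{OS70} and S.~R.~Foguel \cite{Fog76}. Approximate log-convexity in time goes back to Kesten's work on self-avoiding walks \cite{Kes63}, and was studied for symmetric matrices by M.~Sa\u{g}lam \cite{Sag18}. Our new step is to split vectors rather than operators, by a nonlinear recursion. This needs only closeness in operator norm, with no holding probability or minorization, and it leaves an error that can be made smaller than any prescribed exponential.

\section{Definitions and assumptions}\label{sec:def}

\subsection{Positive semigroups}
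By a \emph{positive semigroup} on a real Banach lattice we mean a family $(T_t)_{t\ge0}$ of positive linear operators with $T_0=I$, $T_{t+s}=T_tT_s$ and $\sup_{t\le1}\|T_t\|<\infty$. Strong continuity is not required. Set
$$
\delta(t):=\limsup_{s\downarrow0}\|T_{t+s}-T_t\|,\qquad
\gl_*:=\limsup_{t\to\infty}\frac{-\log\delta(t)}{t}.
$$
For strongly continuous semigroups, $-\gl_*$ is known as the critical growth bound \cite{Bla01,NP00}. Our usual assumption is eventual norm continuity:
\begin{equation*}\tag{NC}
\delta(t_*)=0\quad\text{for some }t_*>0.
\end{equation*}
It implies that $\gl_*=\infty$, and that $t\mapsto T_t$ is norm-continuous on $[t_*,\infty)$. Every analytic semigroup satisfies (NC).

\subsection{The process}
Let $P^0_t$ be a Markov transition function on a measurable space $E$. It describes the \emph{unkilled} process. A \emph{killing} of it is any sub-Markov transition function $P_t$ with $P_t(x,\cdot)\le P^0_t(x,\cdot)$. This includes killing at a rate $\kappa(x)\ge0$, which need not be bounded, and absorption on hitting a set. We write $X_t$ for the killed process and $\tp$ for its lifetime.

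The maps $\rho\mapsto\rho P_t$ form a positive semigroup on the finite signed measures, with the total variation norm. When we say that the killed process satisfies (NC), we refer to this semigroup. By Lemma \ref{L:kill}, \emph{every} killing satisfies (NC) if the unkilled process satisfies
\begin{equation*}\tag{TV}
\lim_{s\downarrow0}\ \sup_{x\in E}\bigl\|P^0_{t+s}(x,\cdot)-P^0_t(x,\cdot)\bigr\|=0\quad\text{for each }t>0.
\end{equation*}
Condition (TV) holds for uniformly elliptic diffusions with bounded coefficients, for L\'evy processes with densities, and for jump processes with bounded rates (Lemma \ref{L:TV}).

\subsection{Asymptotic properties}
Given an initial distribution $\nu$, we define the survival function, the cumulative hazard and the law of the survivors by
$$
S(t):=\P_\nu\{\tp>t\},\qquad H(t):=-\log S(t),\qquad \mu_t:=\nu P_t/S(t).
$$
We exclude superexponential extinction by assuming
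\begin{equation*}\tag{LB}
\limsup_{t\to\infty}H(t)/t<\infty.
\end{equation*}
This is automatic for an elliptic diffusion with a locally bounded killing rate, since it can survive by staying in a small ball.

Following \cite{SE07}, we say that the process has \emph{asymptotic killing rate} $\eta$ if $S(t+s)/S(t)\to e^{-\eta s}$ as $t\to\infty$, for every $s>0$. This is our definition of a mortality plateau. The process \emph{escapes to infinity} if $\mu_t(\Gamma)\to0$ for every compact set $\Gamma$.

We write $\mQ_\eta$ for the set of quasistationary distributions with rate $\eta$. These are the probability measures $\pi$ with $\pi P_s=e^{-\eta s}\pi$ for all $s$. We say that $\mu_t$ \emph{approaches} $\mQ_\eta$ if every sequence $t_n\to\infty$ has a subsequence along which $\mu_{t_n}$ converges to an element of $\mQ_\eta$.

\subsection{Diffusions and their eigenfunctions}\label{sec:diff}
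By a \emph{diffusion} we mean the process generated by an elliptic operator $\mL$ with smooth coefficients and zeroth-order term $-\kappa\le0$, on a connected noncompact manifold $M$. It is killed at rate $\kappa$, and also on leaving $M$. We will assume one of two conditions, each of which comes with a reference measure $m$.
\begin{itemize}
\item[(UE)] \emph{Uniform ellipticity.} $M$ is any domain in $\R^d$, and
$\mL=\frac12\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i-\kappa$, where $a$ and $b$ are smooth and bounded on $\R^d$ and $a$ is uniformly positive definite. Here $m$ is Lebesgue measure.
\item[(BC)] \emph{Bounded circulation.} For some Riemannian metric on $M$, not necessarily complete, $\mL=\frac12\Delta+(\nabla U+c)\cdot\nabla-\kappa$, where $U$ is any smooth function and $c$ is a bounded vector field. Here $dm=e^{2U}d\mathrm{vol}$.
\end{itemize}
Neither condition restricts $\kappa$. The reversible diffusions are those that satisfy (BC) with $c=0$.

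Let $p_t(x,y)$ be the transition density with respect to $m$, which is smooth and positive, and let $\mL^*$ be the formal adjoint of $\mL$ with respect to $m$. There is a number $\gl_0\in[0,\infty)$, the generalized principal eigenvalue, such that
\begin{equation}\label{E:lambda0}
\ltf t^{-1}\log p_t(x,y)=-\gl_0\quad\text{locally uniformly in $x$ and $y$}
\end{equation}
(see Lemma \ref{L:decay}). We fix a reference point $o\in M$.

We will use the local parabolic Harnack inequality in the following form. For each compact $\Gamma$ there is a constant $C$ such that every nonnegative solution of $\partial_tw=\mL w$, or of $\partial_tw=\mL^*w$, on $(0,\infty)\times M$ satisfies
\begin{equation}\label{E:harnack}
\sup_\Gamma w(t,\cdot)\le C\inf_\Gamma w(t+r,\cdot)\qquad(t\ge1,\ 1\le r\le2).
\end{equation}

For the dichotomy we need the analogue of a natural boundary at infinity. Write $\P^0_x$ for the law of the diffusion with $\kappa$ replaced by $0$, and $\tau_B$ for the hitting time of $B$.
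\begin{itemize}
\item[(NB)] The unkilled diffusion never leaves $M$, and $\P^0_x\{\tau_B\le s\}\to0$ as $x\to\infty$, for every compact $B$ and every $s>0$.
\end{itemize}
This holds under (UE) when $M=\R^d$. Throughout, $C$ denotes a finite constant that may change from line to line.

\section{Outline of the paper and statement of main results}\label{sec:main}

Our answer to the question of how general mortality plateaus are is the following.

\begin{Thm}\label{T:plateau}
Suppose that the killed process satisfies (NC), as it does for arbitrary killing under (TV). Let $\nu$ be any initial distribution satisfying (LB).
\begin{enumerate}
\item For $\eta\in[0,\infty)$ the following are equivalent:
\begin{itemize}
\item[(a)] $H(t)/t\to\eta$;
\item[(b)] the process has asymptotic killing rate $\eta$;
\item[(c)] $\|\mu_tP_s-e^{-\eta s}\mu_t\|\to0$ for every $s>0$.
\end{itemize}
If the only killing is at a bounded rate $\kappa$, these imply that the instantaneous mortality rate $\mu_t(\kappa)$ converges to $\eta$.
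\item Whether or not $H(t)/t$ converges, for every $s>0$,
$$
\limsup_{t\to\infty}\int_t^{2t}\|\mu_{r+s}-\mu_r\|^2\,dr<\infty.
$$
\end{enumerate}
\end{Thm}

By part (2), the ages $r\le t$ with $\|\mu_{r+s}-\mu_r\|>\gep$ form a set of measure $O(\gep^{-2}\log t)$. At every other age, waiting a time $s$ changes the law of the survivors, and hence the law of their remaining lifetime, by at most $\gep$.

Condition (a) can fail (see section \ref{sec:example}), but it is often easy to verify.

\begin{Cor}\label{C:models}
There is an asymptotic killing rate in each of the following cases.
\begin{enumerate}
\item The hypotheses of Theorem \ref{T:plateau} hold, and no state is much safer than the initial one, in the sense that $\P_x\{\tp>t\}\le CS(t)$ for all $x$ and $t$.
\item The process starts at $0\in\R^d$ and has diffusion matrix $\sigma^{\top}\sigma$, drift $b$ and killing rate $\kappa$, where $(\sigma,b,\kappa)$ is a stationary ergodic random field that is bounded, Lipschitz and uniformly elliptic, with deterministic constants. In this case $\mu_t(\kappa)$ converges to a deterministic limit for almost every environment.
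\end{enumerate}
\end{Cor}

The theorem also describes domains of attraction. These have been studied for particular models and for one-dimensional diffusions; see \cite{MPSM98,Yam20}, and \cite{Tou23} for a criterion of the following kind for the minimal quasistationary distribution of Brownian motion with drift. The compactness hypothesis below is a form of the remoteness condition of \cite{FKMP95}.

\begin{Cor}\label{C:domain}
Assume the hypotheses of Theorem \ref{T:plateau}, with $E$ Polish. Suppose that, for each $s>0$, $P_s$ preserves bounded continuous functions and $\{x:\P_x\{\tp>s\}\le\frac12\}$ is compact. Then, for $\eta>0$, $\mu_t$ approaches $\mQ_\eta$ weakly if and only if $H(t)/t\to\eta$.
\end{Cor}

The two parts of Theorem \ref{T:plateau} come from two general theorems. In both, $(T_t)$ is a positive semigroup on a Banach lattice, $v$ is a positive vector, $\ell$ is a bounded positive linear functional, and
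$$
F(t):=\ell(T_tv).
$$

\begin{Thm}\label{T:ratio}
If $t^{-1}\log F(t)\to-\gl$ for a real number $\gl<\gl_*$, then for every $s>0$
\begin{equation}\label{E:ratio}
\ltf\frac{\ell\bigl(|T_{t+s}v-e^{-\gl s}T_tv|\bigr)}{F(t)}=0.
\end{equation}
In particular, $F(t+s)/F(t)\to e^{-\gl s}$. Under (NC) this applies to every real $\gl$.
\end{Thm}

The rate $\gl$ need not be the decay rate of $\|T_t\|$. In the applications, $F(t)$ is often exponentially smaller than $\|T_t\|$. The condition $\gl<\gl_*$ cannot be weakened to $\gl\le\gl_*$.

\begin{Thm}\label{T:convex}
Suppose that (NC) holds, and that $F(t)\ge e^{-\Lambda t}$ for some $\Lambda\ge0$ and all large $t$. Put
$$
D_s(t):=\ell\left(\left|\frac{T_{t+s}v}{F(t+s)}-\frac{T_tv}{F(t)}\right|\right).
$$
There are $s_0>0$ and $C<\infty$ such that, for all $0<s\le s_0$ and all large $t$,
\begin{equation}\label{E:convex}
\log\frac{F(t)F(t+2s)}{F(t+s)^2}\ge\frac12D_s(t)^2-\frac Ct.
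\end{equation}
Moreover, $\limsup_{t\to\infty}\int_t^{2t}D_s(r)^2\,dr<\infty$ for every $s>0$.
\end{Thm}

For $F=S$, inequality \eqref{E:convex} says that mortality at age $t$ can rise by at most $O(1/t)$ from one age interval to the next.

For diffusions observed on compact sets, the exponential rate always exists. Given a compactly supported $\nu$, write $u_t(y):=\int p_t(x,y)\,\nu(dx)$.

\begin{Thm}\label{T:compacta}
Suppose that the diffusion satisfies (UE) or (BC), and that $\nu$ has compact support in $M$.
\begin{enumerate}
\item $u_{t+s}(y)/u_t(y)\to e^{-\gl_0s}$, locally uniformly in $s\ge0$ and $y\in M$. In particular, \eqref{E:srlp} holds.
\item Every sequence $t_n\to\infty$ has a subsequence along which $u_{t_n}/u_{t_n}(o)$ converges locally uniformly to a positive solution of $\mL^*\phi=-\gl_0\phi$.
\item If $\mL\psi=-\gl_0\psi$ and $\mL^*\phi=-\gl_0\phi$ each have only one positive solution with value $1$ at $o$, then $p_t(x,y)/p_t(o,o)\to\psi(x)\phi(y)$ for all $x,y\in M$.
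\end{enumerate}
\end{Thm}

The uniqueness in (3) holds whenever $\mL+\gl_0$ is critical \cite[Section 4.3]{Pinsky}, which includes the whole $R$-null-recurrent case.

\begin{Thm}\label{T:dichotomy}
Suppose that the diffusion satisfies (NB) and either (UE) or (BC), and that $\nu$ has compact support. Then every vague limit point of $\mu_t$ is either zero or a multiple of an element of $\mQ_{\gl_0}$. Furthermore:
\begin{enumerate}
\item Suppose either that $\liminf_{x\to\infty}\kappa(x)>\gl_0$, or that $\limsup_{x\to\infty}\kappa(x)<\gl_0$ and the unkilled diffusion is recurrent. Then $\mu_t$ approaches $\mQ_{\gl_0}$ in total variation, and the asymptotic killing rate is $\gl_0$.
\item If $\limsup_{x\to\infty}\kappa(x)<\gl_0$ and the unkilled diffusion is transient, the process escapes to infinity.
\item If $K:=\lim_{x\to\infty}\kappa(x)$ exists in $[0,\infty]$, there is always an asymptotic killing rate. It equals $K$ in case (2), and $\gl_0$ otherwise.
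\end{enumerate}
\end{Thm}

The case of high killing at infinity is the one suited to Lyapunov methods \cite{CV23}; we include its short proof for completeness.

When $\mQ_{\gl_0}$ has only one element, part (1) gives convergence to it. We do not claim convergence otherwise, and it should not be expected. Kesten \cite{Kes95} constructed a chain on $\mathbb Z$ with no Yaglom limit, and B.~Li \cite{Li26} a two-ended surface of bounded curvature on which $p_t(x,y)/p_t(o,o)$ fails to converge to a positive finite limit.

Theorems \ref{T:plateau}, \ref{T:ratio} and \ref{T:convex} and the corollaries are proved in section \ref{sec:ratio}. Theorem \ref{T:compacta} is proved in section \ref{sec:compact}, and Theorem \ref{T:dichotomy} in section \ref{sec:whole}. Section \ref{sec:example} shows what goes wrong without our assumptions. The verifications of (NC) and \eqref{E:lambda0} are left to section \ref{sec:tech}.

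\section{Ratio limits in time}\label{sec:ratio}

\subsection{The decomposition}
Binomial coefficients $\binom ql$ are taken to be $0$ unless $0\le l\le q$.

\begin{Lem}\label{L:decomp}
Let $A$ and $B$ be commuting positive operators on a Banach lattice, with $\|A\|\le N$ and $\|A-B\|\le\delta$, where $\delta\le1\le N$. Given $u\ge0$ and an integer $n\ge1$, there are vectors $u_{ij}\ge0$, indexed by $i,j\ge0$ with $i+j\le n$, such that
\begin{equation}\label{E:decomp}
A^{n-k}B^ku=\sum_{i,j}c_{ij}(k)\,u_{ij},\qquad
c_{ij}(k):=\binom{n-i-j}{k-j}\Big/\binom nk\in[0,1],
\end{equation}
for every $k=0,\dots,n$, and such that for every real $r\in[0,n]$
\begin{equation}\label{E:tail}
\sum_{i+j\ge r}\|u_{ij}\|\le3^nN^{n-r}\delta^r\|u\|.
\end{equation}
\end{Lem}

\begin{proof}
Define three nonlinear maps of the positive cone to itself:
$$
Q(y):=Ay\wedge By,\qquad R_A(y):=(Ay-By)^+,\qquad R_B(y):=(By-Ay)^+.
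$$
Then $Ay=Q(y)+R_A(y)$ and $By=Q(y)+R_B(y)$. Since the norm is a lattice norm, $\|Q(y)\|\le N\|y\|$, while $\|R_A(y)\|$ and $\|R_B(y)\|$ are at most $\delta\|y\|$.

For a word $w\in\{Q,R_A,R_B\}^n$, put $u_w:=w_n\circ\dots\circ w_1(u)$. Call $w$ compatible with $\sigma\in\{A,B\}^n$ if $w_l\in\{Q,R_{\sigma_l}\}$ for each $l$. Then
$$
\sigma_n\cdots\sigma_1u=\sum_{w\text{ compatible with }\sigma}u_w.
$$
This follows by induction on $n$: the next operator is linear, so it may be applied to each summand separately, and it splits each summand in two.

Now average over the $\binom nk$ sequences $\sigma$ that contain $B$ exactly $k$ times. The left side is always $A^{n-k}B^ku$. A word with $i$ letters $R_A$ and $j$ letters $R_B$ is compatible with exactly $\binom{n-i-j}{k-j}$ of these sequences. Letting $u_{ij}$ be the sum of $u_w$ over such words gives \eqref{E:decomp}. There are $3^n$ words in all, and each one with $i+j\ge r$ has $\|u_w\|\le N^{n-r}\delta^r\|u\|$. This gives \eqref{E:tail}.
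\end{proof}

The vectors $u_{ij}$ do not depend on $k$. When $A=T_{t_*}$ and $B=T_{t_*+s}$, advancing time by $s$ replaces $k$ by $k+1$, and so changes only the scalar coefficients. If $c_{ij}(k)>0$ and $k<n$, the change is by the factor
\begin{equation}\label{E:rho}
\frac{c_{ij}(k+1)}{c_{ij}(k)}=\frac{n-k-i}{k+1-j}\cdot\frac{k+1}{n-k}.
\end{equation}

\subsection{Proof of Theorem \ref{T:ratio}}
Replacing $T_t$ by $e^{\gl t}T_t$ multiplies $\delta(t)$ by $e^{\gl t}$. We may therefore assume that $\gl=0<\gl_*$, so that $F(t)=e^{o(t)}$. Choose $t_*>0$ with $\delta(t_*)<\frac14$, and then $s_0>0$ with $\|T_{t_*+s}-T_{t_*}\|\le\frac14$ for all $s\le s_0$.

If \eqref{E:ratio} holds for some $s$, then $F(t+s)/F(t)\to1$, and the triangle inequality gives \eqref{E:ratio} for all integer multiples of $s$. So it suffices to treat a fixed $s\in(0,s_0]$.

Write $t=k(2t_*+s)+t_0$, with $k$ an integer and $0\le t_0<2t_*+s$. Apply Lemma \ref{L:decomp} with
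$$
A=T_{t_*},\quad B=T_{t_*+s},\quad N=\max\{1,\|A\|\},\quad \delta=\tfrac14,\quad n=2k,\quad u=T_{t_0}v.
$$
The norm of $u$ is bounded uniformly in $t$. We have $T_tv=A^{k}B^ku$ and $T_{t+s}v=A^{k-1}B^{k+1}u$. Thus, with $a_{ij}:=\ell(u_{ij})\ge0$,
\begin{equation}\label{E:three}
F(t)=\sum_{i,j}c_{ij}(k)a_{ij},\qquad
\ell\bigl(|T_{t+s}v-T_tv|\bigr)\le\sum_{i,j}|c_{ij}(k+1)-c_{ij}(k)|\,a_{ij}.
\end{equation}
Put $q:=n-i-j$. Fix $\beta\in(0,1)$ so small that $\theta:=3N^\beta4^{\beta-1}<1$, and fix $\gep\in(0,\frac1{20})$. We divide the last sum in \eqref{E:three} into three parts.

The terms with $q\le\beta n$ contribute at most $C\theta^n$, by \eqref{E:tail} with $r=(1-\beta)n$.

Next consider the terms with $q>\beta n$ and $|k-j-q/2|>\gep q$. For large $n$, Hoeffding's inequality bounds both $\binom q{k-j}$ and $\binom q{k+1-j}$ by $2^qe^{-\gep^2\beta n}$. Both $\binom nk$ and $\binom n{k+1}$ are at least $2^n/(2n+2)$. Moreover, \eqref{E:decomp} gives
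$$
\sum_{i,j}2^{q}a_{ij}=\sum_{l=0}^n\binom nl\,\ell(A^{n-l}B^lu)
=\sum_{l=0}^n\binom nlF(t_0+nt_*+ls)\le2^ne^{o(n)}.
$$
These terms therefore contribute at most $e^{-\gep^2\beta n+o(n)}$.

In the remaining terms, $q>\beta n$ and $|k-j-q/2|\le\gep q$. The ratio \eqref{E:rho} equals
$$
\frac{q-(k-j)}{(k-j)+1}\cdot\frac{k+1}k,
$$
which is within $5\gep$ of $1$ when $n$ is large. These terms contribute at most $5\gep F(t)$.

Since $F(t)=e^{o(n)}$, the first two contributions are $o(F(t))$. Letting $t\to\infty$ and then $\gep\to0$ proves \eqref{E:ratio}. \qed

\subsection{Proof of Theorem \ref{T:convex}}
Take $t_*$ from (NC), and put $N=\max\{1,\|T_{t_*}\|\}$. Choose $s_0\in(0,t_*]$ so that
$$
\|T_{t_*+s}-T_{t_*}\|\le\delta:=(3N)^{-8}e^{-24t_*\Lambda-1}\quad\text{for }0<s\le s_0.
$$
All the estimates below are uniform over these $s$.

For $t\ge12t_*$ write $t=r(8t_*+4s)+t_0$, with $r$ a positive integer and $0\le t_0<8t_*+4s$. Then $t\le24t_*r$. Apply Lemma \ref{L:decomp} with $A=T_{t_*}$, $B=T_{t_*+s}$, $n=8r$ and $u=T_{t_0}v$. For $l=0,1,2$ we obtain
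$$
T_{t+ls}v=z_l+e_l,\qquad z_l:=\sum_{i+j<r}c_{ij}(4r+l)\,u_{ij},\qquad e_l\ge0.
$$
By \eqref{E:tail}, for large $t$,
\begin{equation}\label{E:error}
\ell(e_l)\le C(3N)^{8r}\delta^r\le Ce^{-r}e^{-\Lambda t}\le Ce^{-r}F(t).
\end{equation}

For $i+j<r$, formula \eqref{E:rho} gives
$$
\rho_{ij}:=\frac{c_{ij}(4r+1)}{c_{ij}(4r)}=\frac{1-\frac i{4r}}{1-\frac j{4r+1}},\qquad
\rho'_{ij}:=\frac{c_{ij}(4r+2)}{c_{ij}(4r+1)}=\frac{1-\frac i{4r-1}}{1-\frac j{4r+2}}.
$$
Hence $\frac34\le\rho_{ij}\le\frac43$, and
$$
\frac{\rho'_{ij}}{\rho_{ij}}
=\Bigl(1-\frac i{(4r-1)(4r-i)}\Bigr)\Bigl(1-\frac j{(4r+1)(4r+2-j)}\Bigr)
\ge1-\frac1{9r}-\frac1{12r}\ge1-\frac1{4r}.
$$

Let $G_l:=\ell(z_l)$. By \eqref{E:error}, $G_0>0$ for large $t$. Give the pair $(i,j)$ the probability $c_{ij}(4r)\ell(u_{ij})/G_0$, and regard $\rho$ and $\rho'$ as random variables. Then $G_1/G_0=\E\rho$ and $G_2/G_0=\E[\rho\rho']$. With $V:=\operatorname{Var}(\rho)/(\E\rho)^2\le1$, it follows that
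$$
\log\frac{G_0G_2}{G_1^2}\ge\log\Bigl[\Bigl(1-\frac1{4r}\Bigr)(1+V)\Bigr]\ge\frac V2-\frac1{2r}.
$$
On the other hand,
$$
\ell\Bigl(\Bigl|\frac{z_1}{G_1}-\frac{z_0}{G_0}\Bigr|\Bigr)\le\E\Bigl|\frac{\rho}{\E\rho}-1\Bigr|\le\sqrt V.
$$
Both $G_1$ and $G_2$ are at least $G_0/3$. So \eqref{E:error} shows that $F(t+ls)=G_l(1+O(e^{-r}))$ for $l=0,1,2$, and that $D_s(t)\le\sqrt V+O(e^{-r})$. Since $r\ge t/(24t_*)$, this proves \eqref{E:convex}.

The same estimates show that $g(t):=\log\bigl(F(t+s)/F(t)\bigr)$ satisfies $|g(t)|\le\log2$ for large $t$. The left side of \eqref{E:convex} is $g(t+s)-g(t)$. Its integral over $[t,2t]$ is $\int_{2t}^{2t+s}g-\int_t^{t+s}g$, which is at most $2s\log2$. Thus $\int_t^{2t}D_s^2$ remains bounded as $t\to\infty$, for $s\le s_0$. The bound for general $s$ follows from $D_{ks}(t)\le\sum_{l<k}D_s(t+ls)$. \qed

\subsection{Proof of Theorem \ref{T:plateau} and its corollaries}
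Take $T_t\rho=\rho P_t$ on the finite signed measures, $v=\nu$, and $\ell(\rho)=\rho(E)$. Then $F=S$, $\ell(|\rho|)=\|\rho\|$, and $D_s(t)=\|\mu_{t+s}-\mu_t\|$. Part (2) of Theorem \ref{T:plateau} is contained in Theorem \ref{T:convex}.

In part (1), Theorem \ref{T:ratio} shows that (a) implies (c). Taking total masses shows that (c) implies (b). If (b) holds, then $H(n+1)-H(n)\to\eta$, and (a) follows because $H$ is monotone. Finally, (b) and (c) give $\|\mu_{t+s}-\mu_t\|\to0$ for each $s$. If the killing is at a bounded rate $\kappa$, dominated convergence then yields
$$
H(t+1)-H(t)=\int_0^1\mu_{t+s}(\kappa)\,ds=\mu_t(\kappa)+o(1),
$$
so that $\mu_t(\kappa)\to\eta$. \qed

\begin{proof}[Proof of Corollary \ref{C:models}]
In case (1), the Markov property gives $S(t+s)\le CS(t)S(s)$. By Fekete's lemma $H(t)/t$ converges, and the limit is finite by (LB).

In case (2), condition (TV) holds by Lemma \ref{L:TV}, and (LB) holds because $\kappa$ is bounded. With $a=\sigma^\top\sigma$, the function $w(t,x):=-\log\P_x\{\tp>t\}$ solves
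$$
\partial_tw-\tfrac12\operatorname{tr}(aD^2w)+\tfrac12Dw\cdot aDw-b\cdot Dw-\kappa=0,\qquad w(0,\cdot)=0.
$$
This is a viscous Hamilton--Jacobi equation with a stationary ergodic, convex and uniformly coercive Hamiltonian. The homogenization theorem for such equations \cite[Theorem 1]{AT14}, applied with zero initial data, says that there is a deterministic $\eta$ such that $\gep\,w(t/\gep,x/\gep)\to\eta t$ locally uniformly as $\gep\to0$, almost surely. Hence $H(t)/t\to\eta$, and Theorem \ref{T:plateau} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:domain}]
Suppose that $H(t)/t\to\eta>0$, and let $\Gamma_s$ be the compact set in the statement. Then
$$
\mu_t(E\setminus\Gamma_s)\le2S(t+s)/S(t)\longrightarrow2e^{-\eta s}.
$$
Since $s$ is arbitrary, $(\mu_{t_n})$ is tight whenever $t_n\to\infty$. If $\pi$ is a weak limit point, condition (c) of Theorem \ref{T:plateau} gives $\pi P_sf=e^{-\eta s}\pi(f)$ for all bounded continuous $f$. So $\pi\in\mQ_\eta$.

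Conversely, if $\mu_t$ approaches $\mQ_\eta$, then $S(t+s)/S(t)=\mu_t(P_s\indic)\to e^{-\eta s}$, and therefore $H(t)/t\to\eta$.
\end{proof}

\section{Convergence on compacta}\label{sec:compact}

\subsection{Proof of Theorem \ref{T:compacta}}
Let $P_t^*$ denote the action of the semigroup on densities with respect to $m$, so that $u_{t+1}=P_t^*u_1$. Under (UE), it satisfies (NC) on $L^1(m)$, by Lemmas \ref{L:kill} and \ref{L:TV}. Under (BC), it satisfies (NC) on $L^2(m)$, and $u_1\in L^2(m)$, by Lemma \ref{L:sector}.

Let $\Gamma$ be a compact neighborhood of $o$, and put $F_\Gamma(t):=\int_\Gamma u_t\,dm$. By \eqref{E:lambda0}, $t^{-1}\log F_\Gamma(t)\to-\gl_0$. Theorem \ref{T:ratio}, with $v=u_1$ and $\ell(f)=\int_\Gamma f\,dm$, gives
\begin{equation}\label{E:local}
\int_\Gamma\bigl|u_{t+s}-e^{-\gl_0s}u_t\bigr|\,dm=o\bigl(F_\Gamma(t)\bigr)\quad\text{for each }s\ge0.
\end{equation}
In particular, $F_\Gamma(t+s)/F_\Gamma(t)\to e^{-\gl_0s}$. By \eqref{E:harnack}, $C^{-1}F_\Gamma(t-1)\le u_t(o)\le CF_\Gamma(t+1)$ for $t\ge2$. Combining these facts, and using continuity and positivity on bounded time intervals, we get
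\begin{equation}\label{E:compare}
C^{-1}F_\Gamma(t)\le u_t(o)\le CF_\Gamma(t)\qquad(t\ge1).
\end{equation}

Define $w_t(s,y):=u_{t+s}(y)/u_t(o)$ for $s>-1$ and $t\ge2$. For $y\in\Gamma$, inequality \eqref{E:harnack} gives $u_{t+s}(y)\le CF_\Gamma(t+\lceil s\rceil+1)$. Since $\Gamma$ is arbitrary, the functions $w_t$ are bounded on compact subsets of $(-1,\infty)\times M$, uniformly in $t$. They solve $\partial_sw=\mL^*w$. By interior parabolic estimates, every sequence $t_n\to\infty$ has a subsequence along which $w_{t_n}$ converges locally uniformly, with its derivatives, to a nonnegative solution $w$.

By \eqref{E:local} and \eqref{E:compare}, $w(s,y)=e^{-\gl_0s}\phi(y)$ for $s\ge0$, where $\phi:=w(0,\cdot)$. Therefore $\mL^*\phi=-\gl_0\phi$. Also $\phi(o)=1$, and $\phi>0$ by \eqref{E:harnack}. This proves (2). Along the subsequence, $u_{t+s}(y)/u_t(y)=w_t(s,y)/w_t(0,y)$ converges locally uniformly to $e^{-\gl_0s}$. This limit does not depend on the subsequence, which proves (1).

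For (3), consider the functions $(s,x)\mapsto p_{t+s}(x,o)/p_t(o,o)$, which solve $\partial_sw=\mL w$. By \eqref{E:harnack} and part (1), they are locally bounded uniformly in $t\ge2$. Part (1) with $\nu=\delta_x$ shows that every limit has the form $e^{-\gl_0s}\psi(x)$ for $s\ge0$. As before, $\psi$ is a positive solution of $\mL\psi=-\gl_0\psi$ with $\psi(o)=1$. Under the uniqueness assumption no subsequences are needed, and
$$
\frac{p_t(x,y)}{p_t(o,o)}=\frac{p_t(x,y)}{p_t(x,o)}\cdot\frac{p_t(x,o)}{p_t(o,o)}\longrightarrow\phi(y)\psi(x).
$$
This completes the proof. \qed

\subsection{Bounds over long intervals}
Let $B$ be a compact neighborhood of $o$, and let $\gep>0$. Iterating part (1) of Theorem \ref{T:compacta} at $y=o$, and using \eqref{E:compare}, we find $C$ such that for all $t\ge1$
\begin{align}
F_B(t+s)&\le Ce^{-(\gl_0-\gep)s}F_B(t)\qquad(s\ge0),\label{E:forward}\\
F_B(t-s)&\le Ce^{(\gl_0+\gep)s}F_B(t)\qquad(0\le s<t).\label{E:backward}
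\end{align}
When $t-s<1$ in \eqref{E:backward}, we first use $F_B(t-s)\le1\le CF_B(1)$.

\section{Convergence on the whole space}\label{sec:whole}
In this section we prove Theorem \ref{T:dichotomy}.

\subsection{Invariance of the limits}\label{sec:inv}
The density of $\mu_t$ is the product of $u_t/u_t(o)$ with the number $u_t(o)/S(t)$, which is bounded by \eqref{E:compare}. By Theorem \ref{T:compacta}, every sequence $t_n\to\infty$ therefore has a subsequence along which this density converges locally uniformly. The limit is the density of a measure $\pi$ with $\pi(M)\le1$, and every vague limit point arises in this way.

If $f$ is continuous with compact support, then $P_sf$ is continuous, and it vanishes at infinity by (NB). Along the subsequence, part (1) of Theorem \ref{T:compacta} gives
$$
\pi(P_sf)=\lim\mu_t(P_sf)=\lim\frac1{S(t)}\int f\,u_{t+s}\,dm=e^{-\gl_0s}\pi(f).
$$
Thus $\pi P_s=e^{-\gl_0s}\pi$, which is the first assertion of the theorem.

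Suppose that $\mu_t$ is tight as $t\to\infty$. Then $\pi(M)=1$, and the subsequence converges in total variation by Scheff\'e's lemma. Consequently $\mu_t$ approaches $\mQ_{\gl_0}$, and $S(t+s)/S(t)=\mu_t(P_s\indic)\to e^{-\gl_0s}$. For part (1) it is therefore enough to prove tightness.

\subsection{The dichotomy: high killing at infinity}
Choose $\gamma$ with $\gl_0<\gamma<\liminf_{x\to\infty}\kappa(x)$, and a compact neighborhood $B$ of $o$ outside which $\kappa\ge\gamma$. Let $\hat P_t$ be the semigroup with killing rate $\kappa+\gamma\indic_B$, so that $\hat P_t\le e^{-\gamma t}P^0_t$. The Feynman--Kac formula gives
$$
P_tf=\hat P_tf+\gamma\int_0^tP_{t-s}\bigl(\indic_B\hat P_sf\bigr)\,ds.
$$
Apply this to $f=\indic_{M\setminus\Gamma}$, with $\Gamma$ compact, and divide by $S(t)\ge F_B(t)$. By \eqref{E:backward} with $\gep<\gamma-\gl_0$,
$$
\mu_t(M\setminus\Gamma)\le\frac{e^{-\gamma t}}{F_B(t)}
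+C\int_0^\infty e^{-(\gamma-\gl_0-\gep)s}\sup_{x\in B}P^0_s(x,M\setminus\Gamma)\,ds.
$$
The first term tends to $0$ as $t\to\infty$. The second does not depend on $t$, and it tends to $0$ as $\Gamma$ increases to $M$, by Dini's theorem and dominated convergence. This proves tightness.

\subsection{The dichotomy: low killing at infinity}
Now choose $\gamma$ with $\limsup_{x\to\infty}\kappa(x)<\gamma<\gl_0$, and a compact neighborhood $B$ of $o$ outside which $\kappa\le\gamma$. Fix a positive $\gep<\gl_0-\gamma$.

Suppose first that the unkilled diffusion is recurrent. The function
$$
g:=\int_0^\infty e^{\gamma s}P_s\indic_B\,ds
$$
is bounded below on $B$ by some $g_0>0$. For $x\notin B$, recurrence and the strong Markov property give
$$
g(x)=\E^0_x\Bigl[\exp\Bigl(\int_0^{\tau_B}\bigl(\gamma-\kappa(X_r)\bigr)dr\Bigr)g(X_{\tau_B})\Bigr]\ge g_0.
$$
Therefore, by \eqref{E:forward}, for $t\ge1$,
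$$
g_0S(t)\le\nu P_tg=\int_0^\infty e^{\gamma s}F_B(t+s)\,ds\le CF_B(t).
$$
Since also $F_B\le S$, a second use of \eqref{E:forward} gives $S(t+s)\le Ce^{-(\gl_0-\gep)s}S(t)$.

By (NB), for each $s$ there is a compact set $\Gamma_s$ outside which $\P^0_x\{\tau_B>s\}\ge\frac12$, and hence $P_s\indic(x)\ge\frac12e^{-\gamma s}$. So for all $t\ge1$,
$$
\mu_t(M\setminus\Gamma_s)\le2e^{\gamma s}\frac{S(t+s)}{S(t)}\le Ce^{-(\gl_0-\gamma-\gep)s}.
$$
The right side tends to $0$ as $s\to\infty$. This proves tightness, and completes part (1).

Suppose instead that the unkilled diffusion is transient. Then there is a time after which, with positive probability, it never visits $B$. The Feynman--Kac formula gives $S(t)\ge C^{-1}e^{-\gamma t}$. Since $F_\Gamma(t)=e^{-\gl_0t+o(t)}$, we conclude that $\mu_t(\Gamma)\to0$ for every compact $\Gamma$. This is part (2).

\subsection{The asymptotic killing rate}
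The case $K=\infty$ is covered by part (1). If $K<\infty$, then $\kappa$ is bounded and $H'(t)=\mu_t(\kappa)$. Let $\pi$ be a limit as in section \ref{sec:inv}. Differentiating $\pi P_s\indic=e^{-\gl_0s}\pi(M)$ at $s=0$ gives $\pi(\kappa)=\gl_0\pi(M)$. Since $\kappa-K$ vanishes at infinity, along the subsequence
$$
\mu_t(\kappa)=K+\mu_t(\kappa-K)\longrightarrow\pi(M)\gl_0+\bigl(1-\pi(M)\bigr)K.
$$
The limit is $\gl_0$ in case (1), where $\pi(M)=1$, and it is $K$ in case (2), where $\pi(M)=0$. The only remaining case is $K=\gl_0$, and then the limit is $\gl_0$ whatever the value of $\pi(M)$. This proves part (3). \qed

\section{Examples}\label{sec:example}

\subsection{Two elementary examples}
Consider motion at unit speed around the circle $\R/2\pi\mathbb Z$, started at $0$ and killed at rate $2+\cos\theta$. Then $H(t)=2t+\sin t$, so there is an exponential rate but no plateau. Here $\delta(t)$ is comparable to $e^{-2t}$, so $\gl_*=2$. Thus Theorem \ref{T:ratio} fails at $\gl=\gl_*$.

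Next consider a Poisson process of rate $1$, killed at a rate $\kappa$ with values in $\{0,\frac12\}$. This satisfies (TV) and (LB). If $\kappa$ is eventually equal to $K$, then $H(t)=Kt+O(1)$, because the time spent in any finite set has an exponential moment of order $\frac12$. Changing $\kappa$ far enough out has an arbitrarily small effect on $H$ over a given bounded time interval. So if $\kappa$ alternates between its two values on sufficiently long blocks, $H(t)/t$ does not converge. Condition (a) of Theorem \ref{T:plateau} is therefore not automatic.

\subsection{A diffusion with an accurate clock}
Our main example has a rotating coordinate, like a season, which is disturbed by noise mainly in a region that the survivors seldom visit. On $M=\R^3\times(\R/2\pi\mathbb Z)$, with $dm=dx\,d\theta$, let
$$
\mG:=\tfrac12\Delta_x+\tfrac12\sigma(x)^2\partial_\theta^2+\partial_\theta,\qquad
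\sigma(x):=\frac{\gep}{1+|x|^2}.
$$
In the metric $dx^2+\sigma^{-2}d\theta^2$ this has the form required in (BC), with $e^{2U}=\sigma$ and $c=\partial_\theta$, except that $|c|=1/\sigma$ is unbounded. Put $o=(0,0)$ and $o'=(0,\pi)$.

\begin{Prop}\label{P:example}
Let $\gep>0$ be sufficiently small.
\begin{enumerate}
\item For $\mG$ we have $\gl_0=0$, and all positive solutions of $\mG\psi=0$ and of $\mG^*\phi=0$ are constant. Nevertheless, $p_t(o,o')/p_t(o,o)$ does not converge.
\item By adding to $\mG$ a gradient drift and a smooth, compactly supported killing rate, one obtains a diffusion that satisfies (NB) and that, started at $o$, has $H(t)/t\to1$ but no asymptotic killing rate.
\end{enumerate}
\end{Prop}

\begin{proof}
The process generated by $\mG$ is $(W_t,\Theta_t)$, where $W$ is a Brownian motion in $\R^3$. Start it at $o$. Given $W$, the angle $\Theta_t$ is normal modulo $2\pi$, with mean $t$ and variance $V_t:=\int_0^t\sigma(W_r)^2dr$.

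Let $g_r$ be the density of $W_r$. If $t\ge1$ and $|y|\le1$, the density at $z$ of $W_r$ given $W_t=y$ is $g_r(z)g_{t-r}(y-z)/g_t(y)$. This is at most $5g_r(z)$ when $r\le t/2$, and at most $5g_{t-r}(y-z)$ when $r\ge t/2$. Since $\sigma^2$ is bounded and integrable, its Newtonian potential is bounded. So for small $\gep$ we have $\E[V_t\mid W_t=y]\le1$, and by Jensen's inequality
\begin{equation}\label{E:clock}
\E\bigl[e^{-V_t/2}\bigm|W_t=y\bigr]\ge\tfrac12\qquad(t\ge1,\ |y|\le1).
\end{equation}

(1) The probability that $|W_t|\le1$ decays polynomially, so $\gl_0=0$. Let $\psi>0$ solve $\mG\psi=0$. Its Fourier coefficients in $\theta$ satisfy
$$
\tfrac12\Delta\psi_n-\tfrac12n^2\sigma^2\psi_n+\mathrm{i}n\psi_n=0.
$$
The function $\psi_0$ is positive and harmonic on $\R^3$, and hence constant. Since $|\psi_n|\le\psi_0$, each $\psi_n$ is bounded, and so is its gradient by interior estimates. Let $\alpha$ and $\beta$ be the norms of $\psi_n$ and $\nabla\psi_n$ in $L^2(e^{-|x|}dx)$. Multiply the equation by $\bar\psi_ne^{-|x|}$ and integrate by parts. The real part gives $\beta^2\le\alpha\beta$, and the imaginary part gives $|n|\alpha^2\le\frac12\alpha\beta\le\frac12\alpha^2$. Thus $\psi_n=0$ for $n\ne0$, and $\psi$ is constant. The same argument applies to $\mG^*$, which differs from $\mG$ only in the sign of $\partial_\theta$.

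Now $p_t(o,(0,\theta))=(2\pi t)^{-3/2}f_t(\theta-t)$, where
$$
f_t(\theta):=\frac1{2\pi}\sum_{n\in\mathbb Z}\E\bigl[e^{-n^2V_t/2}\bigm|W_t=0\bigr]\cos n\theta
$$
is a mixture of centered wrapped normal densities. Such a density is smallest at $\pi$, so $f_t(\pi)\le1/(2\pi)$. By \eqref{E:clock}, $f_t(0)-f_t(\pi)\ge1/\pi$. Hence $f_t(0)\ge3f_t(\pi)$. The ratio $p_t(o,o')/p_t(o,o)$ is therefore at most $\frac13$ when $t$ is an even multiple of $\pi$, and at least $3$ when $t$ is an odd multiple.

(2) Let $\chi_0\ge0$ be smooth, not identically zero, and supported in the unit ball of $\R^3$. Writing $Z_t$ for the semigroup of $\mG$, put
$$
\chi(x,\theta):=\chi_0(x)(2+\cos\theta),\qquad h:=\int_0^\infty e^{-t}Z_t\chi\,dt.
$$
Then $h$ is smooth, positive and bounded, and $(1-\mG)h=\chi$. Define
$$
\mL f:=h^{-1}(\mG-1)(hf)=\mG f+\nabla\log h\cdot\nabla f-\kappa f,\qquad\kappa:=\chi/h,
$$
with gradients taken in the metric above. The corresponding semigroup is $P_tf=e^{-t}h^{-1}Z_t(hf)$.

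We first check (NB). The probability of being killed by $\kappa$ is $\int_0^\infty P_t\kappa\,dt=1$ from every starting point. So the unkilled diffusion always reaches the support of $\kappa$. It is thus recurrent, and does not leave $M$. Let $B$ be a compact set containing the support of $\kappa$. The probability of reaching $B$ by time $s$ from $(x,\theta)$ is at most $\sup h/h(x,\theta)$ times the same probability for $(W,\Theta)$. The latter has Gaussian decay in $|x|$, while $h\ge(1-\frac12\Delta)^{-1}\chi_0\ge C^{-1}e^{-2|x|}$. This proves (NB).

For the process started at $o$,
$$
S(t)=\frac1{h(o)}\int_t^\infty e^{-r}Z_r\chi(o)\,dr,\qquad
Z_r\chi(o)=\E[\chi_0(W_r)]\,\bigl(2+\gamma(r)\cos r\bigr),
$$
where $\frac12\le\gamma(r)\le1$ for $r\ge1$, by \eqref{E:clock}. Since $\E[\chi_0(W_r)]$ is asymptotic to a positive multiple of $r^{-3/2}$, we have $H(t)/t\to1$. An asymptotic killing rate would have to equal $1$, and then
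$$
\frac{S(t+\pi)-S(t+2\pi)}{S(t)-S(t+\pi)}
$$
would tend to $e^{-\pi}$. But along $t=2\pi n-\pi/2$, the upper limit of this ratio is at most
$$
e^{-\pi}\,\frac{\int_0^\pi e^{-r}(2-\frac12\sin r)\,dr}{\int_0^\pi e^{-r}(2+\frac12\sin r)\,dr}<e^{-\pi}.
$$
So there is no asymptotic killing rate.
\end{proof}

The question in \cite[Remark 1.2]{Pin06} thus has a negative answer in general, by part (1), and a positive answer under (UE) or (BC), by Theorem \ref{T:compacta}. Part (2) shows that ellipticity alone is not enough in Theorems \ref{T:plateau} and \ref{T:dichotomy}.

\section{Technical lemmas}\label{sec:tech}

\subsection{Facts about norm continuity}
The first lemma is an elementary relative of results of W.~Arendt and C.~J.~K.~Batty \cite{AB93} on the preservation of analyticity under absorption.

\begin{Lem}\label{L:kill}
If $P^0_t$ satisfies (TV), then every killing $P_t$ of it satisfies (NC).
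\end{Lem}

\begin{proof}
Fix an integer $n\ge1$ and a probability measure $\rho$. The function $f(r):=\rho P_r\indic$ is nonincreasing, with values in $[0,1]$. So there is $k\in\{0,\dots,n-1\}$ with $f(k/n)-f((k+2)/n)\le2/n$. Put $\rho':=\rho P_{k/n}$. Since $P_r\le P^0_r$,
$$
\|\rho'P^0_r-\rho'P_r\|=f(k/n)-f(k/n+r)\le2/n\qquad(0\le r\le2/n).
$$
Hence, for $0<s\le1/n$,
$$
\|\rho'P_{1/n+s}-\rho'P_{1/n}\|\le\frac4n+\sup_x\bigl\|P^0_{1/n+s}(x,\cdot)-P^0_{1/n}(x,\cdot)\bigr\|.
$$
Applying the contraction $P_{1-(k+1)/n}$ shows that $\|\rho P_{1+s}-\rho P_1\|$ obeys the same bound, which does not depend on $\rho$. By (TV), $\delta(1)\le4/n$. As $n$ is arbitrary, $\delta(1)=0$.
\end{proof}

\begin{Lem}\label{L:TV}
Condition (TV) holds for:
\begin{enumerate}
\item diffusions on $\R^d$ with bounded, locally Lipschitz coefficients and a uniformly positive definite diffusion matrix;
\item L\'evy processes on $\R^d$ that have a density at each positive time;
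\item jump processes with bounded total jump rate.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $f$ is continuous and $|f|\le1$, then $P^0_tf(x)$ is a classical solution of the backward equation, bounded by $1$. The interior estimate of N.~V.~Krylov and M.~V.~Safonov \cite{KS80} bounds its H\"older norm on $[t/2,2t]\times\R^d$ in terms of $t$, $d$, the ellipticity constant and the bounds on the coefficients. Taking the supremum over $f$ gives (TV).

(2) If $f_t$ is the density at time $t$ of the process $Y$ started at $0$, the norm in (TV) is at most $\E\|f_t(\cdot-Y_s)-f_t\|_{L^1}$. This tends to $0$ with $s$.

(3) The generator is a bounded operator on measures.
\end{proof}

\begin{Lem}\label{L:sector}
Under (BC), $P_t$ and $P_t^*$ are positive semigroups on $L^2(m)$ that satisfy (NC). If $\nu$ has compact support, then $u_1\in L^2(m)$.
\end{Lem}

\begin{proof}
Exhaust $M$ by smooth, relatively compact domains $M_n$. Let $P^{(n)}_t$ be the semigroup of the process killed also on leaving $M_n$. It is associated with the form
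$$
\mathcal E(f):=\int\Bigl(\tfrac12|\nabla f|^2+\kappa|f|^2-(c\cdot\nabla f)\bar f\Bigr)dm,\qquad f\in H^1_0(M_n).
$$
With $\omega:=\sup|c|^2$, the integral of the last term is at most $\frac14\|\nabla f\|_2^2+\omega\|f\|_2^2$ in modulus. Hence
$$
|\operatorname{Im}\mathcal E(f)|\le\operatorname{Re}\mathcal E(f)+2\omega\|f\|_2^2.
$$
It follows that $e^{-2\omega z}P^{(n)}_z$ is holomorphic and contractive in the sector $|\arg z|<\pi/4$ \cite[Theorem IX.1.24]{Kato}. In particular $\|P^{(n)}_t\|\le e^{2\omega t}$, and Cauchy's estimate gives $\|P^{(n)}_{1+s}-P^{(n)}_1\|\le Cs$ for $0\le s\le1$, with $C$ independent of $n$.

For $f\ge0$, the functions $P^{(n)}_tf$ increase to $P_tf$. So $P^{(n)}_t\to P_t$ strongly on $L^2(m)$, and both bounds pass to $P_t$ and to its adjoint.

Finally, let $\Gamma$ be a compact neighborhood of the support of $\nu$. For continuous $f\ge0$ with compact support, \eqref{E:harnack} gives
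$$
\int fu_1\,dm=\nu(P_1f)\le C\inf_\Gamma P_2f\le C\|P_2f\|_2\le C\|f\|_2.
$$
Therefore $u_1\in L^2(m)$.
\end{proof}

\subsection{The decay parameter}
The following fact is standard. We include the proof to make clear that it uses no symmetry.

\begin{Lem}\label{L:decay}
For every diffusion as in section \ref{sec:diff}, \eqref{E:lambda0} holds for some $\gl_0\in[0,\infty)$.
\end{Lem}

\begin{proof}
Fix a compact neighborhood $B$ of $o$, and put $\alpha_n:=\inf_{x\in B}P_n\indic_B(x)\in(0,1]$. The Markov property gives $\alpha_{n+k}\ge\alpha_n\alpha_k$. By Fekete's lemma, $n^{-1}\log\alpha_n$ converges to a finite limit $-\gl_0\le0$. Let $\Gamma\supset B$ be compact. Applying \eqref{E:harnack} in each of the two space variables gives
$$
C^{-1}\alpha_{n-2}\le p_t(x,y)\le C\alpha_{n+3}\qquad(x,y\in\Gamma,\ n\le t\le n+1,\ n\ge3),
$$
and \eqref{E:lambda0} follows.
\end{proof}

\end{document}
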